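\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\heat}{(\partial_t - \Delta)}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bl}{\bar{l}}
\newcommand{\bq}{\bar{q}}
\newcommand{\seven}{\mathrm{VII}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Existence and regularity of pluriclosed flow]{A short proof of
existence and regularity for pluriclosed flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Streets--Tian existence and regularity theorem
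for pluriclosed flow. The pluriclosed condition is preserved because
$\del\delb\omega$ solves a linear heat equation. The lifespan and the
derivative estimates come from one differential inequality for the tensor
$(\Omega, \N T, T \otimes T)$. We also recover the blow-up criterion on
surfaces and the nonexistence of static metrics in Class $\seven^+$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PCF} Streets and Tian found, among the Hermitian curvature flows of
\cite{HCF}, an equation adapted to pluriclosed metrics, and proved its basic
existence and regularity theorem. This note gives a shorter, self-contained
proof of that theorem.

\begin{defn}
A Hermitian metric $g$ on a complex manifold $(M^{2n}, J)$ is
\emph{pluriclosed} if its fundamental form
$\omega = \im\, g_{k\bl}\, dz^k \wedge d\bar z^l$ satisfies
$\del\delb\omega = 0$.
\end{defn}

Write $\N$, $\Omega$ and $T$ for the Chern connection of $g$, its curvature
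and its torsion, and put
\begin{align*}
S_{k\bl} = g^{i\bj}\Omega_{i\bj k\bl}, \qquad
Q_{k\bl} = g^{i\bj} g_{p\bq}\, T_{ik}^p\, \overline{T_{jl}^q}.
\end{align*}
The flow in question is
\begin{align} \label{gflow}
\del_t g = - S + Q, \qquad g(0) = g_0,
\end{align}
and its Hodge form is
\begin{align} \label{flow}
\del_t \omega = \del\del^*\omega + \delb\,\delb^*\omega
+ \im\,\del\delb \log\det g.
\end{align}
(In \cite{PCF} the tensor $Q$ is called $Q^1$, and both $\omega$ and the last
term of (\ref{flow}) carry a factor $\frac12$.) Throughout, $M$ is compact and
\begin{align*}
K(g) = \max_M \max \{ \brs{\Omega}, \brs{\N T}, \brs{T}^2 \}.
\end{align*}
The main result is Theorem 1.2 of \cite{PCF}.

\begin{thm} \label{main}
There are positive constants $c(n)$, depending only on $n$, and $C_m$,
depending only on $m$, with the following property. Let $g_0$ be a Hermitian
metric on $(M^{2n}, J)$ and let $K = K(g_0)$.
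\begin{enumerate}
\item Equation (\ref{gflow}) has a unique solution on $[0, c(n)/K]$, and on
this interval
\begin{align*}
\brs{\N^m \Omega}, \ \brs{\N^{m+1} T} \leq \frac{C_m K}{t^{m/2}}
\qquad (m \geq 0).
\end{align*}
\item If $g_0$ is pluriclosed then, for as long as it exists, $g(t)$ is
pluriclosed and solves (\ref{flow}).
\item If $g_0$ is K\"ahler then, for as long as it exists, $g(t)$ is K\"ahler
and solves K\"ahler--Ricci flow.
\end{enumerate}
\end{thm}

\noindent When $K = 0$ the solution is constant and exists for all time, so we
assume $K > 0$. With little extra work we obtain the other theorems stated in
the introduction of \cite{PCF}.

\begin{thm} \label{blowup}
Suppose a solution of (\ref{gflow}) has finite maximal existence time $\tau$.
Then $K(g(t))$ is unbounded on $[0,\tau)$. If $n = 2$, or if $g_0$ is
pluriclosed, then $\brs{\Omega}$ itself is unbounded.
\end{thm}

\noindent A pluriclosed metric is \emph{static} if the right side of
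(\ref{flow}) equals $-\lambda\omega$ for a constant $\lambda$.

\begin{thm} \label{class7}
There is no static metric on a surface of Class $\seven^+$.
\end{thm}

These statements are not new; the pluriclosed case of Theorem \ref{blowup}
for $n > 2$ is due to Ye \cite{Ye1}. Our proof of Theorem \ref{main} departs
from the earlier ones at two points.

First, in \cite{PCF} and \cite[\S 9.2]{GFS} the flow is solved inside the
space of pluriclosed forms, that is, as a parabolic system with a differential
constraint. We solve only the unconstrained system (\ref{gflow}). For any
Hermitian metric, the right sides of (\ref{gflow}) and (\ref{flow}) differ by
the trace of $\del\delb\omega$, and this makes $\del\delb\omega$ satisfy a
linear heat equation. Propagating a constraint in this way is a familiar
device, and the identity behind it appears, for $\del\delb\omega = 0$, in
\cite[\S 2]{Ye1}.

Second, the estimates in \cite{PCF} are taken from \cite{HCF}. There, and in
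\cite{Ye1}, the evolutions of $\Omega$ and $T$ are computed term by term, and
the two coupled families of derivatives are estimated inductively. We use
instead the single tensor
\begin{align*}
R = (\Omega, \ \N T, \ T \otimes T),
\end{align*}
for which a few lines give the closed equation $\heat R = T * \N R + R * R$.
One application of the maximum principle then yields the doubling time and the
first $m$ derivative estimates together. The test function is a variant of the
weighted sum introduced for Ricci flow by Bando \cite{Bando} (see also
\cite{Kot}). Treating curvature and $\N T$ on an equal footing is also the
approach of Lotay and Wei \cite{LW} to the $G_2$ Laplacian flow.

The proof of Theorem \ref{main} takes for granted only the Bianchi and Ricci
identities, the scalar maximum principle, and local existence for strictly
parabolic systems. Section 2 contains the algebra and section 3 the proof.
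Sections 4 and 5, which that proof does not use, treat Theorems \ref{blowup}
and \ref{class7}.

\section{Background Calculations}

Norms are those of real tensors, $\N$ is the full covariant derivative, and
$\Delta = \frac12 \tr \N^2$. On functions,
$\Delta = g^{a\bb}\del_a\del_{\bb}$. Other conventions change a norm by a
factor depending only on the number of indices, which does not affect the
theorems. We write $A * B$ for a universal linear combination of contractions
of $A \otimes B$ by $g$, $g^{-1}$ and $J$. In holomorphic coordinates
\begin{gather*}
\Gamma_{ik}^p = g^{p\bq}\del_i g_{k\bq}, \qquad
T_{ik}^p = \Gamma_{ik}^p - \Gamma_{ki}^p, \qquad
\Omega_{i\bj k}^p = -\del_{\bj}\Gamma_{ik}^p,
\end{gather*}
so that
\begin{align} \label{curv}
\Omega_{i\bj k\bl} = -\del_i\del_{\bj} g_{k\bl}
+ g_{p\bq}\,\Gamma_{ik}^p\,\overline{\Gamma_{jl}^q}.
\end{align}
The Bianchi identities read
\begin{gather}
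\N_{\bj} T_{ik}^p = \Omega_{k\bj i}^p - \Omega_{i\bj k}^p, \label{B1}\\
\N_i\Omega_{a\bb k}^p = \N_a\Omega_{i\bb k}^p + T * \Omega, \qquad
\N_{\bj}\Omega_{i\bb k}^p = \N_{\bb}\Omega_{i\bj k}^p + T * \Omega.
\label{B2}
\end{gather}
By the Ricci identity, exchanging two covariant derivatives of a tensor $A$
costs $\Omega * A + T * \N A$, and only $\Omega * A$ when one index is barred
and the other is not. In particular
$g^{a\bb}\N_a\N_{\bb} A = \Delta A + \Omega * A$.

For a $(1,1)$-tensor $h$ let
\begin{align*}
(Dh)_{i\bj k\bl} = \del_i\del_{\bj}h_{k\bl} - \del_k\del_{\bj}h_{i\bl}
- \del_i\del_{\bl}h_{k\bj} + \del_k\del_{\bl}h_{i\bj}.
\end{align*}
Up to a constant factor this is $\del\delb$ of the associated form. Set
\begin{align*}
\psi = Dg, \qquad (\Lambda\psi)_{k\bl} = g^{i\bj}\psi_{i\bj k\bl}, \qquad
w_k = T_{ki}^i.
\end{align*}
Thus $g$ is pluriclosed exactly when $\psi = 0$. Integrating by parts with
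$\del_{\bj}(g^{k\bj}\det g) = g^{k\bl}\,\overline{w_l}\det g$ gives
$\delb^*\omega = \im\, w_k dz^k$. The right side of (\ref{flow}) is therefore
$\im\, H_{k\bl}\, dz^k \wedge d\bar z^l$, where
\begin{align*}
H_{k\bl} = \del_k\del_{\bl}\log\det g - \del_{\bl}w_k - \del_k\overline{w_l}.
\end{align*}
Each term is locally $\del$-exact or $\delb$-exact, so $DH = 0$.

\begin{lemma} \label{identity}
Every Hermitian metric satisfies
\begin{gather}
\psi_{i\bj k\bl} = g_{p\bq}T_{ik}^p\overline{T_{jl}^q}
- \Omega_{i\bj k\bl} + \Omega_{k\bj i\bl} + \Omega_{i\bl k\bj}
- \Omega_{k\bl i\bj}, \label{psi}\\
-S + Q = H + \Lambda\psi. \label{split}
\end{gather}
\begin{proof}
Skew-symmetrizing (\ref{curv}) in $i,k$ and in $j,l$ gives (\ref{psi}). Let
$P_{k\bl} = -\del_k\del_{\bl}\log\det g$. Then
\begin{align*}
g^{i\bj}\Omega_{k\bl i\bj} = -\del_{\bl}\Gamma_{ki}^i = P_{k\bl}, \qquad
g^{i\bj}\Omega_{i\bl k\bj} = -\del_{\bl}\Gamma_{ik}^i
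= P_{k\bl} + \del_{\bl}w_k,
\end{align*}
and by conjugation
$g^{i\bj}\Omega_{k\bj i\bl} = P_{k\bl} + \del_k\overline{w_l}$. So the trace
of (\ref{psi}) with $g^{i\bj}$ is $\Lambda\psi = Q - S - H$.
\end{proof}
\end{lemma}

\section{Existence and Regularity}

We use the following standard fact (see \cite[Ch.~15]{Taylor}). On a compact
manifold, a system for a section $u$ of a vector bundle which is locally of
the form $\del_t u = a^{pq}(x,u)\del_p\del_q u + b(x,u,\del u)$, with smooth
coefficients and with $(a^{pq})$ a positive definite matrix of scalars, has a
unique smooth solution for a short time from any smooth initial value. By
(\ref{curv}), equation (\ref{gflow}) has this form, with leading term
$g^{i\bj}\del_i\del_{\bj}g_{k\bl}$. Let $g(t)$, $0 \leq t < \tau$, be the
maximal solution, and let $h = \del_t g$.

The tensor $R = (\Omega, \N T, T \otimes T)$ has
\begin{align*}
\brs{R}^2 = \brs{\Omega}^2 + \brs{\N T}^2 + \brs{T}^4.
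\end{align*}
Each of $\Omega$, $\N T$, $T * T$ and $h$ is a linear function of $R$ with
parallel coefficients. Hence
\begin{align} \label{rules}
\N(T * R) = T * \N R + R * R, \qquad T * T * R = R * R.
\end{align}
Differentiating the formula for $\Gamma$ gives
\begin{align} \label{dGamma}
\del_t\Gamma_{ik}^p = g^{p\bq}\N_i h_{k\bq}.
\end{align}
For any time-dependent tensor $A$ we then have
\begin{align}
\heat\brs{A}^2 &= 2\left<\heat A, A\right> - \brs{\N A}^2 + R * A * A,
\label{bochner}\\
\heat\N A &= \N\heat A + T * \N^2 A + R * \N A + \N R * A. \label{commute}
\end{align}
The last term of (\ref{bochner}) comes from the variation of the metric. For
(\ref{commute}), note that $[\del_t, \N]A = \N R * A$ by (\ref{dGamma}), while
moving $\N$ past the two derivatives in $\Delta$ costs
$\N(\Omega * A + T * \N A)$ and $\Omega * \N A + T * \N^2 A$.

\begin{lemma} \label{evolution}
Along (\ref{gflow}) one has $\heat T = T * R$ and, for all $k \geq 0$,
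\begin{align} \label{Rev}
\heat\N^k R = T * \N^{k+1}R + \sum_{j=0}^k \N^j R * \N^{k-j}R.
\end{align}
\begin{proof}
Since $\N Q = T * R$, equations (\ref{dGamma}) and (\ref{B2}) give
\begin{align} \label{key}
\del_t\Gamma_{ik}^p = -g^{a\bb}\N_a\Omega_{i\bb k}^p + T * R.
\end{align}
By (\ref{B1}), skew-symmetrizing in $i,k$ yields
\begin{align*}
\del_t T = g^{a\bb}\N_a\N_{\bb}T + T * R = \Delta T + T * R.
\end{align*}
Now write $\equiv$ for equality modulo $T * \N R + R * R$. Apply $-\N_{\bj}$
to (\ref{key}), and use (\ref{rules}), the Ricci identity and (\ref{B2}):
\begin{align*}
\del_t\Omega_{i\bj k}^p \equiv g^{a\bb}\N_{\bj}\N_a\Omega_{i\bb k}^p
\equiv g^{a\bb}\N_a\N_{\bj}\Omega_{i\bb k}^p
\equiv g^{a\bb}\N_a\N_{\bb}\Omega_{i\bj k}^p \equiv \Delta\Omega_{i\bj k}^p.
\end{align*}
For the other two entries of $R$, (\ref{commute}) and the product rule give
\begin{align*}
\heat\N T &\equiv \N(T * R) \equiv 0, \\
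\heat(T \otimes T) &= T * T * R + \N T * \N T \equiv 0.
\end{align*}
This is (\ref{Rev}) for $k = 0$. Applying (\ref{commute}) to $A = \N^k R$
passes from $k$ to $k+1$, because $\N T$ is an entry of $R$.
\end{proof}
\end{lemma}

\begin{prop} \label{estimate}
For each $m \geq 0$ there is $\delta = \delta(n,m) > 0$ with the following
property. If $N > 0$ and $\brs{R} \leq N$ at time $0$, then for $t < \tau$
with $t \leq \delta/N$,
\begin{align*}
t^{k/2}\brs{\N^k R} \leq 2\sqrt{2^k k!}\; N \qquad (0 \leq k \leq m).
\end{align*}
\begin{proof}
Below, $C$ denotes constants depending only on $n$ and $m$. Since
$\brs{T}^2 \leq \brs{R}$,
\begin{align*}
C\brs{T}\brs{\N^{k+1}R}\brs{\N^k R} \leq \tfrac12\brs{\N^{k+1}R}^2
+ C^2\brs{R}\brs{\N^k R}^2.
\end{align*}
So (\ref{bochner}) and (\ref{Rev}) imply
\begin{align} \label{normev}
\heat\brs{\N^k R}^2 \leq -\tfrac12\brs{\N^{k+1}R}^2
+ C\sum_{j=0}^k\brs{\N^j R}\brs{\N^{k-j}R}\brs{\N^k R}.
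\end{align}
Consider
\begin{align*}
F = \sum_{k=0}^m \frac{(t/2)^k}{k!}\brs{\N^k R}^2.
\end{align*}
The time derivative of each weight is half the preceding weight, so the terms
obtained by differentiating the weights are cancelled by the negative terms
in (\ref{normev}). What remains is bounded by a sum of constant multiples of
\begin{align*}
t^{j/2}\brs{\N^j R} \cdot t^{(k-j)/2}\brs{\N^{k-j}R} \cdot t^{k/2}\brs{\N^k R},
\end{align*}
and each of the three factors is at most $C F^{1/2}$. Therefore
\begin{align*}
\heat F \leq C F^{3/2}, \qquad F(\cdot, 0) \leq N^2.
\end{align*}
By the maximum principle $F \leq (N^{-1} - Ct/2)^{-2} \leq 4N^2$ for
$t \leq 1/(CN)$. Take $\delta = 1/C$.
\end{proof}
\end{prop}

\begin{prop} \label{preserve}
Along (\ref{gflow}) one has $\del_t\psi = D(\Lambda\psi)$. If $\psi$ vanishes
at time $0$ then it vanishes on $[0,\tau)$, and the same is true of $T$.
\begin{proof}
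The equation follows from (\ref{split}) and $DH = 0$. The form
$\del\delb\omega$ is $\del$-closed and $\delb$-closed, which means that
\begin{align*}
\del_i\psi_{a\bb k\bl} - \del_k\psi_{a\bb i\bl} = \del_a\psi_{i\bb k\bl},
\qquad
\del_{\bj}\psi_{i\bb k\bl} - \del_{\bl}\psi_{i\bb k\bj}
= \del_{\bb}\psi_{i\bj k\bl}.
\end{align*}
Hence the part of $D(\Lambda\psi)_{i\bj k\bl}$ in which both derivatives fall
on $\psi$ is
\begin{align*}
g^{a\bb}\del_a\left(\del_{\bj}\psi_{i\bb k\bl}
- \del_{\bl}\psi_{i\bb k\bj}\right)
= g^{a\bb}\del_a\del_{\bb}\psi_{i\bj k\bl}.
\end{align*}
The other terms are linear in $\psi$ and its first derivatives, with smooth
coefficients. Fix $t_1 < \tau$. On $M \times [0,t_1]$ the tensor $A = \psi$
thus satisfies
\begin{align*}
\brs{\heat A} \leq C\left(\brs{A} + \brs{\N A}\right)
\end{align*}
for some $C$ depending on the solution, and by Lemma \ref{evolution} so does
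$A = T$. Then (\ref{bochner}) gives $\heat\brs{A}^2 \leq C'\brs{A}^2$, and the
maximum principle finishes the proof.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (2) and (3) follow from Proposition \ref{preserve}. Indeed, when
$\psi = 0$, (\ref{split}) turns (\ref{gflow}) into (\ref{flow}). When $T = 0$
we also have $w = 0$, and (\ref{flow}) is K\"ahler--Ricci flow.

For part (1) let $c = c(n) = \delta(n,n)/2$, and consider times $t < \tau$
with $0 < t \leq c/K$. Initially $\brs{R} \leq 2K$, so Proposition
\ref{estimate} gives
\begin{align*}
t^{m/2}\brs{\N^m R} \leq 4\sqrt{2^m m!}\; K \qquad (m \leq n).
\end{align*}
In particular $\brs{R} \leq 4K$. For $m > n$ let
$\theta = \min\{\frac12, \delta(n,m)/(4c)\}$, and apply the proposition with
$N = 4K$ to the solution starting at time $(1-\theta)t$. This gives
\begin{align*}
t^{m/2}\brs{\N^m R} \leq 8\sqrt{2^m m!}\;\theta^{-m/2} K \qquad (m > n).
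\end{align*}
For a given $m$ the second case concerns only finitely many $n$. So the
largest of these constants, $C_m$, depends on $m$ alone.

It remains to show that $\tau > c/K$. If not, every $\brs{\N^j h}$ is bounded
on $[\tau/2, \tau)$, and in particular the metrics $g(t)$ are uniformly
equivalent. Cover $M$ by finitely many relatively compact coordinate balls.
We claim that for each $k$ the components of every $\N^j h$ are bounded in
$C^k$, uniformly in $t \in [\tau/2,\tau)$. This holds for $k = 0$. If it holds
for $k$, then integrating $\del_t g = h$ and (\ref{dGamma}) in time bounds
$g$, $g^{-1}$ and $\Gamma$ in $C^k$. The first coordinate derivatives of
$\N^j h$ are sums of components of $\N^{j+1}h$ and of $\Gamma \otimes \N^j h$
and their conjugates, so the claim holds for $k+1$. It follows that $g(t)$
converges smoothly to a Hermitian metric as $t \to \tau$. Restarting the flow
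from this metric extends the solution, smoothly because (\ref{gflow})
expresses time derivatives through space derivatives. This contradicts the
maximality of $\tau$.
\end{proof}

\section{Improved Regularity}

Here $g(t)$ is a solution of (\ref{gflow}) on a finite interval $[0,\tau)$,
and constants may depend on the solution.

\begin{prop} \label{Tbound}
Assume that $n = 2$ or that $g_0$ is pluriclosed. If $\brs{\Omega}$ is
bounded, so is $\brs{T}$.
\begin{proof}
Let $f = g^{k\bl}(\Lambda\psi)_{k\bl}$. Tracing (\ref{psi}) twice gives
\begin{align*}
f = g^{k\bl}Q_{k\bl} + O(\brs{\Omega}) = \tfrac12\brs{T}^2 + O(\brs{\Omega}),
\end{align*}
so it suffices to bound $f$ from above. In the pluriclosed case $f = 0$. If
$n = 2$, then $\psi$ is a form of top degree, whence
$\psi_{1\bar1 2\bar2} = \frac12 f\det g$ and $\Lambda\psi = \frac12 f g$. The
equation $\del_t\psi = D(\Lambda\psi)$ becomes
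\begin{align*}
\del_t(f\det g) = D(fg)_{1\bar1 2\bar2}
= \left(\Delta f + Xf + \tfrac12 f^2\right)\det g,
\end{align*}
where $X$ is a smooth vector field collecting the terms with exactly one
derivative on $f$. Also
$\del_t\log\det g = g^{k\bl}h_{k\bl} = f + O(\brs{\Omega})$. Hence
\begin{align*}
\heat f \leq Xf - \tfrac12 f^2 + C\brs{f} \leq Xf + C',
\end{align*}
and the maximum principle bounds $f$ from above.
\end{proof}
\end{prop}

The next argument uses the product test function of Shi \cite{Shi}.

\begin{prop} \label{Rbound}
If $\brs{\Omega}$ and $\brs{T}$ are bounded, so is $\brs{R}$.
\begin{proof}
Let $u = \brs{R}^2$, which differs from $\brs{\N T}^2$ by a bounded function.
By (\ref{normev}), (\ref{bochner}) and Lemma \ref{evolution},
\begin{align*}
\heat u \leq -\tfrac12\brs{\N R}^2 + Cu^{3/2}, \qquad
\heat\brs{T}^2 \leq -u + C(1 + u^{1/2}).
\end{align*}
The cross term in the product rule satisfies
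\begin{align*}
\brs{\left<\N\brs{T}^2, \N u\right>} \leq 4u\brs{T}\brs{\N R}
\leq \tfrac12 u^2 + 8\brs{T}^2\brs{\N R}^2.
\end{align*}
With $B = 1 + 16\sup\brs{T}^2$ we conclude that
\begin{align*}
\heat\left((B + \brs{T}^2)u\right) \leq -\tfrac12 u^2 + C(1 + u^{3/2})
\leq C'.
\end{align*}
The maximum principle now bounds $u$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{blowup}]
If $K(g(t))$ were bounded, Theorem \ref{main} applied at a time close to
$\tau$ would continue the solution past $\tau$. Under either additional
hypothesis, Propositions \ref{Tbound} and \ref{Rbound} show that a bound on
$\brs{\Omega}$ implies a bound on $K(g(t))$.
\end{proof}

\section{Class VII Surfaces}

A compact complex surface is of Class $\seven^+$ if $b_1 = 1$ and $b_2 > 0$.
By Kodaira's results, a surface with $b_1 = 1$ has $\chi(\mathcal O) = 0$
(see \cite{Kodaira}, \cite{BHPV}). Its Euler characteristic is $c_2 = b_2$, so
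Noether's formula $c_1^2 + c_2 = 12\chi(\mathcal O)$ gives $c_1^2 = -b_2$.
Theorem \ref{class7} is therefore a consequence of the next proposition.

\begin{prop}
A compact complex surface with a static metric has $c_1^2 \geq 0$.
\begin{proof}
The real closed form $\rho = -\im\,\del\delb\log\det g - dd^*\omega$
represents $2\pi c_1$. The static equation says that its $(1,1)$-part is
$\lambda\omega$. Denoting its $(2,0)$-part by $\sigma$, we have
\begin{align*}
4\pi^2 c_1^2 = \int_M \rho\wedge\rho
= \lambda^2\int_M\omega\wedge\omega + 2\int_M\sigma\wedge\overline{\sigma}
\geq 0.
\end{align*}
\end{proof}
\end{prop}

The form $\rho$ is the Bismut Ricci form (see \cite{Reg}). The argument above
condenses the one in \cite{PCF}, which combines a degree identity with the
Hermitian-symplectic form $\rho/\lambda$. Stronger results on static metrics,
in all dimensions, are proved in \cite{Ye2}.

\end{document}
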